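\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\e{\varepsilon}
\def\p{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Critical exponent for non-decaying coefficients]
{On the Critical Exponent for Semilinear Wave Equations with Non-Decaying Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_{tt}-\Delta_g u=|u|^p$ in $\R^n$, where $\Delta_g$ is uniformly elliptic, independent of time and in divergence form. Kato proved blow-up for $p\le (n+1)/(n-1)$ without conditions at infinity. For asymptotically flat coefficients, blow-up is known in many cases up to the larger Strauss exponent $p_0(n)$.

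We construct coefficients, arbitrarily close to the Euclidean ones in $C^1$, whose critical exponent is $1+4/n$ in every dimension $n\ge2$. For this operator the blow-up part of Strauss' conjecture is false if $n=2,3$, and the existence part is false if $n\ge5$. In particular, Kato's theorem is sharp in the plane. We also prove blow-up for $p<\min\{p_0(n),1+4/n\}$ in every layered medium, and this range is optimal.
\end{abstract}
\maketitle

\section{Introduction}

For $n\ge2$ and $p>1$, we study the Cauchy problem
\begin{align}
\label{main}
&u_{tt}-\Delta_g u=|u|^p, && x\in\R^n,\quad t>0,\\
\label{data}
&u|_{t=0}=\e u_0,\quad u_t|_{t=0}=\e u_1, && x\in\R^n,
\end{align}
where $u_0,u_1\in C_0^\infty(\R^n)$, $\e>0$ and $\Delta_g=\sum\p_{x_i}g_{ij}(x)\p_{x_j}$. The matrix $(g_{ij})$ is symmetric, bounded, uniformly elliptic and of class $C^1$. It need not have a limit as $|x|\to\infty$.

We begin with the known results for $g_{ij}=\delta_{ij}$. Strauss \cite{St} conjectured that the critical exponent is the positive root $p_0(n)$ of
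\[
\gamma(p,n):=2+(n+1)p-(n-1)p^2=0 .
\]
Blow-up for $1<p\le p_0(n)$ is due to John \cite{J}, Glassey \cite{G}, Sideris \cite{Si}, Schaeffer \cite{Sc}, Yordanov and Zhang \cite{YZ}, and Zhou \cite{Zh}. Georgiev, Lindblad and Sogge \cite{GLS} completed the proof of small data global existence for $p_0(n)<p\le 1+4/(n-1)$.

For variable coefficients there are results of two kinds. Kato \cite{K} proved blow-up for $1<p\le(n+1)/(n-1)$ by an argument that uses only $\Delta_g1=0$ and the finite speed of propagation. Results that reach $p_0(n)$ use much more information about $g$. Sogge and Wang \cite{SW} and Metcalfe and Wang \cite{MW} obtained global existence above $p_0(n)$ on asymptotically flat backgrounds of low dimension. Wakasa and Yordanov \cite{WY1} proved blow-up at $p=p_0(n)$ if
\begin{equation}
\label{flat}
|\nabla g_{ij}(x)|+|g_{ij}(x)-\delta_{ij}|=O(e^{-\alpha|x|})\quad\hbox{for some }\alpha>0.
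\end{equation}
In \cite{WY2} they added a damping term $a(t)u_t$ with $0\le a\in L^1$. For recent work on short range damping and potentials, see Ikeda, Tu and Wang \cite{ITW} and Adamson, Metcalfe and Wang \cite{AMW}.

This leaves open whether a condition like (\ref{flat}) is needed at all. For the heat equation it is not: by Aronson's bounds \cite{A}, the Fujita exponent is the same for every uniformly elliptic $\Delta_g$. To our knowledge, no such operator was known for which (\ref{main}), (\ref{data}) has global solutions with positive data and $p\le p_0(n)$.

The purpose of this paper is to show that the Strauss exponent is not universal. It is enough to consider operators of the form
\begin{equation}
\label{layer}
\Delta_g=\p_{x_1}A(x_1)\p_{x_1}+\Delta_y,\qquad x=(x_1,y)\in\R\times\R^{n-1},
\end{equation}
where $A\in C^1(\R)$ and $0<\inf A\le\sup A=:\bar A<\infty$. We call them \emph{layered}. A \emph{global solution} is a function $u\in L^p_{loc}(\R^n\times[0,\infty))$ such that
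\begin{equation}
\label{weak}
\iint u\,(\phi_{tt}-\Delta_g\phi)\,dxdt
=I(\phi):=\iint|u|^p\phi\,dxdt+\e\int(u_1\phi-u_0\phi_t)|_{t=0}\,dx
\end{equation}
for all $\phi\in C_0^2(\R^n\times[0,\infty))$ and, for some $R>0$,
\begin{equation}
\label{support}
\operatorname{supp}u\subset\{(x,t):\ x_1^2/\bar A+|y|^2\le(t+R)^2\}.
\end{equation}

\begin{thm}
\label{thm1}
For every $\eta>0$ there is $A\in C^1(\R)$, with $|A-1|+|A'|\le\eta$ on $\R$, such that the following hold for the operator (\ref{layer}) in all dimensions $n\ge2$.

(i) Let $n=2$ and $p>3$, or let $n\ge3$ and $1+4/n<p<1+4/(n-1)$. For all $u_0,u_1\in C_0^\infty(\R^n)$ and all sufficiently small $\e$, problem (\ref{main}), (\ref{data}) has a global solution. If $n=2,3$, then $(u,u_t)\in C([0,\infty),H^1\times L^2)$.

(ii) Let $1<p<1+4/n$, or let $n\le4$ and $p=1+4/n$. If $u_0,u_1$ are nonnegative and not both zero, there is no global solution for any $\e>0$.
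\end{thm}

Since $\gamma(1+4/n,n)=4(4-n)/n^2$, the exponent $1+4/n$ equals $p_0(n)$ only for $n=4$. It is larger for $n\ge5$. For $n=2,3$ it is smaller:
\[
3<p_0(2)=\frac{3+\sqrt{17}}2,\qquad \frac73<p_0(3)=1+\sqrt2 .
\]
Our second result shows that, in these two dimensions, no layered medium has a lower critical exponent.

\begin{thm}
\label{thm2}
Let $\Delta_g$ be any layered operator. Assume that $2\le n\le4$ and $1<p\le1+4/n$, or that $n\ge5$ and $1<p<p_0(n)$. If $u_0,u_1$ are nonnegative and not both zero, there is no global solution for any $\e>0$.
\end{thm}

\begin{rem}
For $n=2$, Theorem \ref{thm1} and Kato's theorem give a complete answer: positive data blow up for \emph{every} uniformly elliptic $\Delta_g$ if and only if $p\le3$. For $n=2,3$, hypothesis (\ref{flat}) in \cite{WY1,WY2} cannot be dropped, or even replaced by smallness in $C^1$. For $n=4$, on the other hand, the critical case $p=p_0(4)=2$ blows up in every layered medium.
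\end{rem}

\begin{rem}
For $n\ge3$, the threshold for blow-up in all layered media is $\min\{p_0(n),1+4/n\}$, by the two theorems and \cite{GLS}. We do not determine the threshold for general $g$ in these dimensions. We also leave open the case $p=1+4/n$, $n\ge5$, of Theorem \ref{thm1}.
\end{rem}

The idea of the construction is as follows. A Euclidean wave stays in a shell of volume $t^{n-1}$. A periodic medium is dispersive \cite{SS} and spreads the wave over a volume $t^n$, but this effect fades for very long and very short waves. We therefore build a medium with one spectral gap in \emph{each} dyadic range of frequencies. It is a limit of classical finite-gap operators \cite{D,GH}. The key point is a dispersive estimate that is uniform in the number of gaps; see Lemma \ref{key}. For a fixed periodic operator, estimates of this type appear in \cite{Ko,Cai,Cu}. Global existence then follows from a mixed-norm variant of the iteration in \cite{St}. The blow-up proof combines the test function method \cite{MP} with the use of a positive linear solution, as in \cite{YZ,WY1}.

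\section{Dispersive Estimates}

We write $d=n-1$, $\jb{s}=2+|s|$ and $\|f\|_{q,r}=\|f\|_{L^q_y(L^r_{x_1})}$. Let
\[
\Lambda=(-\p_{x_1}A\p_{x_1})^{1/2},\qquad D=(\Lambda^2-\Delta_y)^{1/2},\qquad S(t)=D^{-1}\sin tD .
\]
We use three standard facts. Linear waves propagate with the speed in (\ref{support}). The heat kernels of $\Lambda^2$ and $D^2$ have total mass one and satisfy two-sided Gaussian bounds \cite{A}. As a consequence (see \cite{DOS}), for $\chi\in C_0^\infty((0,\infty))$,
\begin{equation}
\label{bern}
\|\chi(\Lambda/\mu)\|_{L^a(\R)\to L^b(\R)}\le C\mu^{1/a-1/b},\qquad 1\le a\le b\le\infty .
\end{equation}

Given a small $\eta>0$, the relative widths of the gaps will be
\begin{equation}
\label{delta}
\delta_j=\eta(1+j^2)^{-1}\quad(j\le0),\qquad \delta_j=\eta\,2^{-5j/4}\quad(j>0).
\end{equation}

\begin{lem}
\label{key}
For every small $\eta>0$ there is $A\in C^1(\R)$, with $|A-1|+|A'|\le C\eta$ for an absolute constant $C$, such that the following hold.

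(i) If $\mu=2^j$, $j\in\Z$, and $b\in C^1$ is supported in $[1/4,4]$, then
\[
\|e^{it\Lambda}b(\Lambda/\mu)\|_{L^1\to L^4}\le C\|b\|_{C^1}\,\mu^{3/4}\jb{\delta_j^2\mu t}^{-1/4}\log\jb{\mu t}.
\]

(ii) There is a locally finite subset $Z$ of $(0,\infty)$ such that, if $b\in C^1$ is supported in a compact set $K\subset(0,\infty)\setminus Z$, then
\[
\|e^{it\Lambda}b(\Lambda)\|_{L^1\to L^\infty}\le C_K\|b\|_{C^1}\jb{t}^{-1/2}\log\jb{t}.
\]
\end{lem}

\begin{proof}
See Section 6.
\end{proof}

After $\eta$ is decreased, this is the coefficient of Theorem \ref{thm1}. In the variables $(y,t)$, the linear equation is a Klein--Gordon equation with mass $\Lambda$. To describe its kernel, let $\chi_1,\chi_2\in C_0^\infty((1/4,4))$ and $\lambda,\mu,t>0$, and put
\[
K(y;m)=\frac{\chi_2(m/\mu)}{(2\pi)^d}\int_{\R^d}e^{i(t\tau+y\cdot\xi)}\chi_1(\tau/\lambda)\,d\xi,\qquad \tau=\sqrt{m^2+|\xi|^2}.
\]
This vanishes unless $\mu\le16\lambda$. We set
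\[
N=t\mu^2/\lambda,\qquad \Gamma=\jb{\lambda t}^{d-1}\jb{N}.
\]

\begin{lem}
\label{KG}
We can write
\[
K(y;m)=\lambda^d\,\Gamma^{-1/2}\,\omega(y)\,e^{i\varrho(y)m}\,b(y,m/\mu)\,\chi_2(m/\mu),
\]
where $\|b(y,\cdot)\|_{C^1([1/4,4])}\le C$, $\ \mu\varrho(y)\simeq\jb{N}$, $\ 0\le\omega\le C$ and $\int\omega\,dy\le C\lambda^{-d}\Gamma$. The constants depend on finitely many derivatives of $\chi_1$.
\end{lem}

\begin{proof}
We subordinate the wave group to the Schr\"odinger group, as in \cite{MS}. Let $T=\lambda t$. Fourier inversion in $E$ and stationary phase give
\[
e^{iT\sqrt E}\chi_1(\sqrt E)=T^{1/2}\int e^{iT(sE+1/(4s))}a_T(s)\,ds+r_T(E).
\]
Here $a_T$ is bounded in $C_0^\infty$ of a fixed compact subinterval of $(0,\infty)$, $a_T=0$ for $T<1$, and $r_T=O(\jb{T}^{-\infty})$ in the Schwartz space. We substitute $E=\tau^2/\lambda^2$, write $\nu=m/\mu$ and leave out the factor $\chi_2(\nu)$.

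The term $r_T$ contributes $\lambda^dO(\jb{T}^{-\infty}\jb{\lambda y}^{-\infty})$ in $C^1_\nu$. In the other term the integral in $\xi$ is Gaussian, and we obtain
\[
c\,\lambda^dT^{-(d-1)/2}\int e^{i(N\nu^2s+Y/s)}s^{-d/2}a_T(s)\,ds,\qquad Y=\frac{\lambda(t^2-|y|^2)}{4t}.
\]
Fix a large $C_0$. If $N\ge1$ and $N/C_0\le Y\le C_0N$, stationary phase shows that the last integral is $N^{-1/2}e^{2i\nu\sqrt{NY}}$ times a function bounded in $C^1_\nu$. For these $y$ we take $\mu\varrho=2\sqrt{NY}$. For all other $y$, integration by parts shows that it is $O((1+N+|Y|)^{-\infty})$ in $C_\nu^1$, and we take $\mu\varrho=\jb{N}$.

Since $N\le CT$, the representation holds with
\[
\omega={\bf 1}_{\{|Y|\le C_0N\}}+\jb{Y}^{-d-1}+\jb{\lambda y}^{-d-1},
\]
where the first two terms are omitted if $T<1$. For $T\ge1$, the set $\{y:|Y|\le H\}$ has measure $O(\lambda^{-d}T^{d-1}H)$ if $H\le CT$, and $O(\lambda^{-d}T^{d-1}H^d)$ for all $H\ge1$. This gives the bound for $\int\omega\,dy$.
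\end{proof}

\begin{lem}
\label{piece}
Let $A$ be as in Lemma \ref{key}, $\mu=2^j$, $0<\theta<1$ and
\[
1\le a,b\le\frac2{1+\theta},\qquad 2\le q\le\frac2{1-\theta},\qquad r\ge\frac4{2-\theta}.
\]
Then $U=e^{\pm itD}\chi_1(D/\lambda)\chi_2(\Lambda/\mu)$ satisfies
\[
\|Uf\|_{q,r}\le C\lambda^{d(1/a-1/q)}\mu^{1/b-1/r}\,\Gamma^{1/q-1/2}\jb{\delta_j^2N}^{-\theta/4}\log\jb{N}\,\|f\|_{a,b}.
\]
\end{lem}

\begin{proof}
By conjugation it suffices to treat the sign $+$. Then $U$ is convolution in $y$ with $K(y;\Lambda)$. Lemmas \ref{key} $(i)$ and \ref{KG} give, for $2\le s\le\infty$,
\[
\|Uf\|_{s,4}\le C\lambda^{d(1-1/s)}\Gamma^{1/s-1/2}\mu^{3/4}\jb{\delta_j^2N}^{-1/4}\log\jb{N}\,\|f\|_{1}.
\]
We interpolate with $\|Uf\|_2\le C\|f\|_2$, choosing $s$ so that $1/q=(1-\theta)/2+\theta/s$. This proves the claim for $a=b=2/(1+\theta)$ and $r=4/(2-\theta)$. The other cases follow from (\ref{bern}) and Bernstein's inequality in $y$.
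\end{proof}

\section{Test Functions}

In this section $n\ge3$ and $\Delta_g$ is any layered operator. Fix $0\le h\in C_0^\infty((2,3))$ with $\int h=1$, let $\hat h(\tau)=\int e^{is\tau}h(s)ds$, and define
\[
W(y,t;m)=c_d\int_{\R^d}e^{i(t\tau+y\cdot\xi)}\hat h(\tau)\,\frac{d\xi}{\tau},\qquad \tau=\sqrt{m^2+|\xi|^2}.
\]
This function solves $W_{tt}-\Delta_yW+m^2W=0$. Together with its derivatives in $(y,t)$, it is continuous in $m\ge0$ and decays rapidly as $m\to\infty$. For a suitable $c_d\in\C$, the classical formula for the Klein--Gordon kernel gives
\begin{equation}
\label{hankel}
W=\int h(s)\rho_s^{1-d}\,\mathcal H(m\rho_s)\,ds,\qquad \rho_s=\sqrt{(t+s)^2-|y|^2},\quad |y|\le t+1 .
\end{equation}
Here $\mathcal H(s)$ is the multiple of $s^{(d-1)/2}H^{(1)}_{(d-1)/2}(s)$ with $\mathcal H(0)=1$. It is continuous and $|\mathcal H(s)|\le C\jb{s}^{(d-2)/2}$. Summing Lemma \ref{KG} over dyadic $\lambda$, with $\mu=m$, we also get
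\begin{equation}
\label{Wdecay}
|W|+|W_t|\le C\jb{m}^{-1}\jb{t}^{-(d-1)/2}\jb{tm^2}^{-1/2}.
\end{equation}

For $f\in L^2(\R)$, the function $\phi[f]=W(y,t;\Lambda)f$ is a $C^2$ solution of $\phi_{tt}=\Delta_g\phi$. Let $\|\phi\|_E^2=\|\phi_t\|_2^2+\|D\phi\|_2^2$ be its energy. Plancherel's theorem in $y$, estimate (\ref{Wdecay}) and the embedding $H^1(\R)\subset L^\infty(\R)$ give
\begin{equation}
\label{phif}
\|\phi[f]\|_E+\|\p_t\phi[f]\|_E+\jb{t}^{(d-1)/2}\big(|\phi[f]|+|\p_t\phi[f]|\big)\le C\|f\|_2 .
\end{equation}

\begin{lem}
\label{dense}
For all $f$ in a dense subspace of $L^2(\R)$, the functions $\phi[f]$ and $\p_t\phi[f]$ are $O(1)$ in $L^2(\R^n)$ and $O(t^{-k/2}\log t)$ in $L^\infty(\R^n)$ as $t\to\infty$. In general we can take $k=n-1$. If $A$ is a dilate of the coefficient in Lemma \ref{key}, we can take $k=n$.
\end{lem}

\begin{proof}
Let $f=\chi(\Lambda)f_0$, where $\chi\in C_0^\infty((0,\infty))$ and $f_0\in L^1\cap L^2$. These functions span a dense subspace, since $\Lambda$ is injective. The $L^2$ bound follows from Plancherel's theorem, and (\ref{Wdecay}) gives $k=n-1$.

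In the second case $\Lambda$ has no eigenvalues, by Lemma \ref{key} $(i)$. We may therefore require that $\operatorname{supp}\chi$ avoid $Z$. Lemmas \ref{key} $(ii)$ and \ref{KG}, summed over $\lambda$, then give $k=n$.
\end{proof}

Next, let $G_t(x_1,x_1')$ be the heat kernel of $\Lambda^2$. For $\ell\ge1$ we put
\[
f_\ell=G_{\ell^2}(\cdot,0)/G_{\ell^2}(0,0),\qquad \phi_\ell=\phi[f_\ell].
\]
We work on the set $\mathcal K=\{x_1^2/\bar A+|y|^2\le(t+1)^2,\ t\ge0\}$ and write $\rho=\rho_2$. On $\mathcal K$,
\begin{equation}
\label{rho}
\rho^2\ge 2t+3+x_1^2/\bar A,\qquad \rho_s\simeq\rho\quad(2\le s\le3).
\end{equation}

\begin{lem}
\label{test}
There are positive constants $C,c,c_1,\ell_1$, depending only on $n$, $\inf A$ and $\bar A$, such that $\|f_\ell\|_2\le C\ell^{1/2}$ and the following hold on $\mathcal K$:

(i) $|\phi_\ell|\le C\rho^{1-d}\jb{\rho/\ell}^{(d-2)/2}$;

(ii) $|\phi_\ell|\le Ct^{-(d-1)/2}(\ell^2/t)^{1/4}$;

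(iii) $\operatorname{Re}\phi_\ell\ge c\rho^{1-d}$ if $\rho\le c_1\ell$;

(iv) $\operatorname{Re}\phi_\ell\ge0$ and $\operatorname{Re}\p_t\phi_\ell\le0$ at $t=0$, if $\ell\ge\ell_1$.
\end{lem}

\begin{proof}
We have $G_t(x_1,x_1)\simeq t^{-1/2}$. Hence $\|f_\ell\|_2\le C\ell^{1/2}$ and $\|f_\ell'\|_2\le C\ell^{-1/2}$, so that
\begin{equation}
\label{near1}
|f_\ell(x_1)-1|\le C(|x_1|/\ell)^{1/2}.
\end{equation}
It also follows that $\|{\bf 1}_{[\mu,2\mu)}(\Lambda)\|_{L^1\to L^2}\le C\mu^{1/2}$. Summing over dyadic $\mu$, we obtain for any bounded function $\Phi$ that
\begin{equation}
\label{mult}
\|\Phi(\Lambda)f_\ell\|_\infty\le C\sup_{m>0}\,(\ell m)^{1/2}e^{-\ell^2m^2/2}|\Phi(m)|.
\end{equation}
Claim $(i)$ follows from (\ref{mult}) and (\ref{hankel}), and claim $(ii)$ from (\ref{mult}) and (\ref{Wdecay}).

Let $W_0=W(y,t;0)$. By (\ref{hankel}), $W_0\simeq\rho^{1-d}$ and $\p_tW_0<0$. By (\ref{mult}) and the continuity of $\mathcal H$ at $0$, we have $\rho^{d-1}|\phi_\ell-W_0f_\ell|\to0$ uniformly as $\rho/\ell\to0$. Together with (\ref{rho}) and (\ref{near1}), this proves $(iii)$. In the same way, $\phi_\ell\to W_0$ and $\p_t\phi_\ell\to\p_tW_0$ uniformly on $\mathcal K\cap\{t=0\}$ as $\ell\to\infty$. This proves $(iv)$.
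\end{proof}

\section{Proof of Theorem 1.1 $(i)$}

Let $A$ be as in Lemma \ref{key}. Choose $\chi\in C_0^\infty((1/4,4))$ with $\sum_{j}\chi(2^{-j}s)=1$ for $s>0$. Then $S(t)$ is the sum of the operators
\[
S_{\lambda\mu}(t)=S(t)\chi(D/\lambda)\chi(\Lambda/\mu)
\]
over dyadic $\lambda$ and $\mu=2^j\le16\lambda$. Each of them satisfies the estimate of Lemma \ref{piece} with an extra factor $\lambda^{-1}$. Let $v=\cos(tD)u_0+S(t)u_1$. We solve
\begin{equation}
\label{duhamel}
u(t)=\e v(t)+\int_0^tS(t-s)|u(s)|^p\,ds .
\end{equation}

\subsection*{The case $n\ge3$}
We set
\[
q=p+1,\quad \sigma=\frac12-\frac1q,\quad \kappa=\frac{1-(n+1)\sigma}2,\quad \frac1r=\frac1q+\kappa,\quad \beta=d\sigma+\kappa .
\]
The assumption on $p$ means that $1/(n+2)<\sigma<1/(n+1)$. Since $n\ge3$, this implies
\begin{equation}
\label{param}
0<\kappa<\sigma/2,\qquad p\kappa<3\kappa<1/q,\qquad \beta<1 .
\end{equation}
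The exponent $1+4/n$ also enters through the identity
\begin{equation}
\label{closing}
p\beta-(4-p)\kappa-1=\frac{np-n-4}{p+1}>0 .
\end{equation}
We use the norms
\[
\|f\|_X=\|f\|_q+\|f\|_{q,r},\qquad \|f\|_Y=\|f\|_{q'}+\|f\|_{q',r/p}.
\]
Note that $q'=q/p$ and that $1<r/p<q'$, by (\ref{param}).

\begin{prop}
\label{lin3}
If $f$ is supported in $\{|x|\le L\}$, $L\ge1$, then for every $\nu>0$
\[
\|S(t)f\|_X\le C_\nu\,t^{-\beta}L^{(4-p)\kappa+\nu}\|f\|_Y,\qquad t>0.
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{piece} with $\theta=2\sigma$. Since $\kappa<\sigma/2$,
\[
\jb{\delta_j^2N}^{-\sigma/2}\log\jb{N}\le CN^{-\kappa}w_j,\qquad w_j=\delta_j^{-2\kappa}\log(1/\delta_j).
\]
Hence, for $1\le a,b\le q'$,
\begin{equation}
\label{S3}
\|S_{\lambda\mu}(t)f\|_X\le Cw_j\,t^{-\beta}\lambda^{-\kappa+d(1/a-1/q')}\mu^{-2\kappa+1/b-1/q'}(1+\mu^{-\kappa})\|f\|_{a,b}.
\end{equation}

For $\mu>1$ we take $a=b=q'$. The sum over $\lambda\ge\mu/16$ is then at most $Ct^{-\beta}\mu^{-\kappa/2}\log\jb{\mu}\,\|f\|_Y$, by (\ref{delta}). This is summable in $\mu$.

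For $\mu\le1$ we take $a\in\{1,q'\}$ and $b\in\{1,r/p\}$, and use H\"older's inequality on the support of $f$. The best of these four choices bounds (\ref{S3}) by
\[
Cw_j\,t^{-\beta}\,\lambda^{-\kappa}\min\{1,\lambda L\}^{d/q}\,\mu^{(p-3)\kappa}\min\{1,\mu L\}^{1/q-p\kappa}\,\|f\|_Y .
\]
By (\ref{param}), the sum over $\lambda$ contributes $CL^\kappa$. Since $w_j$ grows only like a power of $|j|$, the sum over $\mu$ contributes $C_\nu L^{(3-p)\kappa+\nu}$.
\end{proof}

The same estimates apply to $\cos(tD)u_0$. Indeed, for $\lambda\le1$ the missing factor $\lambda^{-1}$ only helps. For $\lambda>1$ we write $u_0=D^{-2}(-\Delta_gu_0)$, where $\Delta_gu_0$ is continuous and compactly supported. For $t\le1$ we use the energy estimate and Sobolev's inequality. Thus $\|v(t)\|_X\le C\jb{t}^{-\beta}$.

Choose $R$ so that $v$ satisfies (\ref{support}). Consider the Banach space of functions $u$ that satisfy (\ref{support}) and have finite norm $\|u\|=\sup_t\jb{t}^\beta\|u(t)\|_X$. The right side of (\ref{duhamel}) preserves (\ref{support}), and
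\[
\big\||u|^p-|w|^p\big\|_Y\le C(\|u\|_X+\|w\|_X)^{p-1}\|u-w\|_X .
\]
If $\nu$ is small, (\ref{param}) and (\ref{closing}) give
\[
\int_0^t(t-s)^{-\beta}\jb{s}^{(4-p)\kappa+\nu-p\beta}\,ds\le C\jb{t}^{-\beta}.
\]
By Proposition \ref{lin3}, the right side of (\ref{duhamel}) is a contraction on a ball $\|u\|\le C\e$ when $\e$ is small. Since $L^{q'}\subset H^{-1}$, its fixed point satisfies (\ref{weak}).

If $n=3$, then $p<3$ and the problem is locally well posed in $H^1\times L^2$. By Proposition \ref{lin3} and Gronwall's inequality, the local solution coincides with $u$. The energy
\begin{equation}
\label{energy}
\frac12\|u\|_E^2-\frac1{p+1}\int|u|^pu\,dx
\end{equation}
is conserved and $\|u(t)\|_{p+1}$ is bounded. Hence this solution is global.

\subsection*{The case $n=2$}
We use the three triples
\begin{equation}
\label{triples}
(q,r,\beta)=(3,3,1/3),\quad(4,3,1/3),\quad(4,4,3/8)
\end{equation}
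and the quantity
\[
[f]=\|f\|_1+\|f\|_{6/5,1}+\|f\|_{6/5}^{7/8}\|\nabla f\|_{6/5}^{1/8}.
\]

\begin{prop}
\label{lin2}
For each triple in (\ref{triples}) and $0<\nu<1/48$,
\[
\|S(t)f\|_{q,r}\le C_\nu t^{-\beta+\nu}[f],\qquad t>0.
\]
\end{prop}

\begin{proof}
In each case $2\beta=1-1/r$. The number $\beta'=\beta-1/2+1/q$ equals $1/6$, $1/12$, $1/8$, respectively, and $\beta-1/q$ equals $0$, $1/12$, $1/8$. Lemma \ref{piece} with $\theta=2/3$ gives, for $1\le a,b\le6/5$,
\[
\|S_{\lambda\mu}(t)f\|_{q,r}\le Ct^{-\beta+\nu}(\mu^2/\lambda)^\nu\lambda^{1/a-1+\beta-1/q}\mu^{1/b-1}\delta_j^{-2\beta'}\|f\|_{a,b}.
\]
For $\lambda,\mu\le1$ we take $a=b=1$. For $\mu\le1<\lambda$ we take $a=6/5$ and $b=1$. Both sums converge.

For $\mu>1$ we take $a=b=6/5$. After changing $\chi_1$, we may replace $f$ by $(1-e^{-D^2/\lambda^2})f$. The Gaussian bound shows that
\[
\|(1-e^{-D^2/\lambda^2})f\|_{6/5}\le C\min\{\|f\|_{6/5},\lambda^{-1}\|\nabla f\|_{6/5}\}\le C\lambda^{-1/8}[f].
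\]
Summing over $\lambda\ge\mu/16$ and using (\ref{delta}), we are left with $\mu^{\nu-1/24}$, $\mu^{\nu-1/6}$ and $\mu^{\nu-1/48}$, respectively. These are summable.
\end{proof}

As before, the same estimates give $\|v(t)\|_{q,r}\le C\jb{t}^{-\beta+\nu}$. The problem is locally well posed in $H^1\times L^2$. On the existence interval we define the continuous function
\[
B(T)=\sup_{t\le T}\Big(\|u(t)\|_E+\sum\jb{t}^{\beta-\nu}\|u(t)\|_{q,r}\Big),
\]
where the sum is over (\ref{triples}). We use H\"older's inequality for $3\le k\le4$ and the inequality $\|u\|_k^k\le C\|u\|_4^4\|\nabla u\|_2^{k-4}$ for $k\ge4$. For $t\le T$ they give
\begin{equation}
\label{Lk}
\|u(t)\|_k^k\le CB^k\jb{t}^{-\min\{k-1,3\}/2+4\nu},\qquad k\ge3 .
\end{equation}
Let $F=|u(t)|^p$. Since $p>3$, (\ref{Lk}) implies
\begin{gather*}
\|F\|_1\le CB^p\jb{t}^{-\min\{p-1,3\}/2+4\nu},\qquad \|F\|_{6/5}\le CB^p\jb{t}^{-13/12+4\nu},\\
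\|\nabla F\|_{6/5}\le p\big\||u|^{p-1}\big\|_3\|\nabla u\|_2\le CB^p\jb{t}^{-1/2+4\nu}.
\end{gather*}
For the mixed norm, let $\tau=\min\{1,3(p-3)\}$ and $1/a=3/4+\tau/12$. Then $a\ge6/5$ and $3(p-3+\tau)/\tau\ge4$. Therefore
\[
\|F\|_{a,1}\le\|u\|_{4,3}^{3-\tau}\big\||u|^{p-3+\tau}\big\|_{3/\tau}\le CB^p\jb{t}^{-1-\tau/6+4\nu},
\]
and $\|F\|_{6/5,1}\le\|F\|_1+\|F\|_{a,1}$.

Since $\frac78\cdot\frac{13}{12}+\frac18\cdot\frac12=\frac{97}{96}$, for small $\nu$ we get $[F]\le CB^p\jb{t}^{-1-c}$ with some $c>0$. Proposition \ref{lin2}, equation (\ref{duhamel}) and the conservation of (\ref{energy}) now give
\[
B(T)\le C\e+CB(T)^{(p+1)/2}+CB(T)^p .
\]
For small $\e$, continuity implies $B(T)\le2C\e$ on the whole existence interval. Hence the solution is global. \qed

\section{Proof of Theorems 1.1 $(ii)$ and 1.2}

Suppose that $u$ is a global solution with nonnegative data that are not both zero. Then $u\not\equiv0$, by (\ref{weak}). In all the cases considered, $p\le1+4/n$. We put
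\[
M(T)=\int_0^T\!\!\int|u|^p\,dxdt,\qquad \alpha=n-1-\frac2{p-1},\qquad s_c=\alpha-\frac{d-1}2=\frac n2-\frac2{p-1}\le0 .
\]
Let $0\le\psi\le1$ be smooth, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. By (\ref{support}), test functions need compact support only in $t$. Taking $\phi=\psi(t/T)^{2p'}$ with $T\ge R$ in (\ref{weak}), we find
\[
\iint|u|^p\phi\le CT^{\alpha/p'}\Big(\iint_{t\ge T}|u|^p\phi\Big)^{1/p}.
\]
Hence
\begin{equation}
\label{upper}
M(T)\le CT^\alpha,\qquad T\ge R,
\end{equation}
where $C$ depends only on $n$, $p$ and $\bar A$. If $\alpha\le0$, the last two inequalities force $u\equiv0$. This is Kato's theorem, and it settles the case $n=2$. From now on $n\ge3$ and $\alpha>0$.

For $T_0\ge R$, the function $T_0^{2/(p-1)}u(T_0x,T_0t)$ is a global solution for the coefficient $A(T_0x_1)$. It has nonnegative data and satisfies (\ref{support}) with $R=1$. We may thus assume that $R=1$ and $M(1)>0$. We also use the notation $I(\phi)$ from (\ref{weak}) for every $\phi\in C^2$ with $|u|^p\phi\in L^1$.

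\begin{prop}
\label{lower}
Let $R=1$ and $M(1)\ge b>0$. Then there is $\ell\in[1,\ell_2]$ such that $|u|^p\phi_\ell\in L^1$ and $\operatorname{Re}I(\phi_\ell)\ge c_2$. Here $\ell_2$ and $c_2>0$ depend only on $b$, $n$, $p$, $\inf A$ and $\bar A$.
\end{prop}

\begin{proof}
By (\ref{upper}), $M(T)\le CT^{(d-1)/2}$ for $T\ge1$. Let
\[
H(r)=\iint_{\rho\le r}|u|^p\rho^{1-d}\,dxdt .
\]
Since $\rho\le3$ for $t\le1$, we have $H(3)\ge3^{1-d}b$. Splitting the integral dyadically in $t$ and using (\ref{rho}), we get $H(r)\le C\log r$ for $r\ge3$.

Let $K\ge2$. In the region $\{\rho\ge K\ell\}$ we use Lemma \ref{test} $(i)$ for $t\le K\ell^2$ and Lemma \ref{test} $(ii)$ for $t\ge K\ell^2$. This gives
\[
\iint_{\rho\ge K\ell}|u|^p|\phi_\ell|\le CK^{-1/2}+CK^{-1/4}.
\]
We may assume $c_1\le1$. For $\ell\ge\ell_0:=\max\{\ell_1,3/c_1\}$, Lemma \ref{test} now yields
\[
\operatorname{Re}I(\phi_\ell)\ge cH(c_1\ell)-C_K\big(H(K\ell)-H(c_1\ell)\big)-CK^{-1/4}.
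\]
Fix $K$ so that $CK^{-1/4}\le c\,3^{1-d}b/4$. If the middle term exceeds $cH(c_1\ell)/2$ for all $\ell=\ell_0(K/c_1)^i$ with $0\le i<k$, then
\[
H\big(c_1\ell_0(K/c_1)^k\big)\ge\big(1+c/(2C_K)\big)^k\,3^{1-d}b .
\]
The left side grows at most linearly in $k$, so $k$ is bounded. For the first $\ell$ in this sequence at which the middle term is at most $cH(c_1\ell)/2$, we obtain $\operatorname{Re}I(\phi_\ell)\ge c\,3^{1-d}b/4$.
\end{proof}

We next bound $I$ from above. Let $\phi$ be a $C^2$ solution of $\phi_{tt}=\Delta_g\phi$ with $|u|^p\phi\in L^1$. Apply (\ref{weak}) to $\psi(t/T)\phi$ and let $T\to\infty$. H\"older's inequality gives
\begin{equation}
\label{Iupper}
|I(\phi)|\le C\liminf_{T\to\infty}\Big(\frac{M(2T)}T\Big)^{1/p}\sup_{T\le t\le2T}\big\||\phi_t|+T^{-1}|\phi|\big\|_{L^{p'}(|x|\le CT)} .
\end{equation}

\subsection*{The case $p<2$}
Here $n\ge4$ and $s_c<0$. By (\ref{phif}) and (\ref{upper}), the functional $f\mapsto I(\phi[f])$ is continuous on $L^2(\R)$. For $f$ and $k$ as in Lemma \ref{dense}, interpolation between $L^2$ and $L^\infty$ bounds the expression in (\ref{Iupper}) by
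\[
CT^{(\alpha-1)/p-k(1/p-1/2)}\log T .
\]
The exponent equals $-\gamma(p,n)/(2p(p-1))$ if $k=n-1$, and $s_c$ if $k=n$. It is negative under the assumptions of Theorem \ref{thm2} and Theorem \ref{thm1} $(ii)$, respectively. Thus $I(\phi[f])=0$ for all $f\in L^2(\R)$. This contradicts Proposition \ref{lower}.

\subsection*{The case $p\ge2$}
Here $n=3$ or $4$. If $\phi$ has finite energy, then (\ref{Iupper}) and the inequalities of H\"older and Hardy give
\begin{equation}
\label{IE}
|I(\phi)|\le C\|\phi\|_E\,\liminf_{T\to\infty}T^{s_c}\big(T^{-\alpha}M(T)\big)^{1/p}.
\end{equation}
By Proposition \ref{lower}, the lower limit is not zero. In view of (\ref{upper}), this means that $s_c=0$ and that $M(T)\ge bT^\alpha$ for some $b>0$ and all large $T$.

We can therefore apply Proposition \ref{lower}, with the same $b$, to $T^{2/(p-1)}u(Tx,Tt)$ for all large $T$. Let $\phi_\ell$ be the resulting test function for the coefficient $A(Tx_1)$, and put
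\[
\phi^T(x,t)=T^{-\alpha}\phi_\ell(x/T,t/T).
\]
This function solves the original linear equation. Since $\alpha=n/2-1$, scaling and (\ref{phif}) give
\[
\operatorname{Re}I(\phi^T)\ge c_2,\qquad \|\phi^T\|_E\le C,\qquad \|\p_t\phi^T\|_E\le C/T .
\]
The operator $D$ is injective, so the last two bounds imply that $\phi^T\to0$ weakly in the energy space. By (\ref{IE}), $I$ is bounded in the energy norm on the span of the $\phi^T$. Hence $I(\phi^T)\to0$, which is a contradiction. \qed

\begin{rem}
Estimate (\ref{upper}) holds for every uniformly elliptic $\Delta_g$, layered or not. If $2\le p<1+4/n$, it implies that
\[
T^{-1}\int_T^{2T}\|u(t)\|_2^p\,dt\le CT^{ps_c}\to0 .
\]
Thus, in any medium in $\R^3$, a global solution with $2<p<7/3$ would have to lose all of its $L^2$ norm in this averaged sense. No nonzero linear wave does so.
\end{rem}

\section{Proof of Lemma 2.1}

We first construct a coefficient $A_J$ with $2J+1$ gaps. All sums and products are over $|i|\le J$, and all constants are independent of $J$.

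\subsection*{Step 1. Finite-gap operators}
This step recalls classical formulas; see \cite{D} and \cite[Chapter 1]{GH}. Let
\begin{gather*}
E_i^\pm=4^i(1\pm\delta_i),\qquad Q(E)=E\prod(E-E_i^-)(E-E_i^+),\\
\Sigma=[0,\infty)\setminus\bigcup(E_i^-,E_i^+),\qquad \Omega=\C\setminus\Sigma .
\end{gather*}
For $e\in[E_i^-,E_i^+]$ and real $E$ outside this interval, we put
\[
F_i(E,e)=\frac{|E-e|}{\sqrt{(E-E_i^-)(E-E_i^+)}}.
\]
Then
\begin{equation}
\label{Fi}
|\log F_i|\le\frac12\Big|\log\frac{E-E_i^-}{E-E_i^+}\Big|,\qquad
|\p_E\log F_i|\le\frac{E_i^+-E_i^-}{(E-E_i^-)(E-E_i^+)} .
\end{equation}
Let $\theta_i(z)$, $z\in\R$, solve the Dubrovin equations
\begin{equation}
\label{dub}
\theta_i'=2\sqrt{e_i}\,\prod_{l\ne i}F_l(e_i,e_l)^{-1},\qquad e_i=4^i(1+\delta_i\cos\theta_i),\qquad\theta_i(0)=0 .
\end{equation}

Put $P(z,E)=\prod(E-e_i(z))$. By (\ref{dub}), $P_z^2+4Q$ vanishes at every $E=e_i$. It therefore equals $PP_1$ for a polynomial $P_1$ in $E$. Differentiating this identity in $z$ shows that $2P_{zz}-P_1$ also vanishes at every $e_i$. Hence
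\[
2PP_{zz}-P_z^2-4Q=4(V(z)-E)P^2
\]
for a bounded smooth real function $V$. Let $\mathcal L=-\p_z^2+V$.

Take the branch of $\sqrt Q$ on $\Omega$ for which $\sqrt Q/P\sim\sqrt E$ at infinity, with $\operatorname{Im}\sqrt E>0$. The last identity says that, for fixed $z'$, the functions
\[
\psi_\pm(z,E)=\Big(\frac{P(z,E)}{P(z',E)}\Big)^{1/2}e^{\pm i\Theta},\qquad \Theta=\int_{z'}^z\frac{\sqrt{Q(E)}}{P(s,E)}\,ds,
\]
solve $\mathcal L\psi=E\psi$. They are the Weyl solutions, and the spectrum of $\mathcal L$ is $\Sigma$. By Stone's formula, the kernel of $\Phi(\sqrt{\mathcal L})$ is
\begin{equation}
\label{stone}
\frac1\pi\int_{\zeta>0,\ \zeta^2\in\Sigma}\Phi(\zeta)\sqrt{F(z,\zeta)F(z',\zeta)}\,\cos\Theta(\zeta^2+i0)\,d\zeta ,
\end{equation}
where $F(z,\zeta)=\prod F_i(\zeta^2,e_i(z))$.

\subsection*{Step 2. The coefficient}
Let $m(z)=\prod(1+\delta_i\cos\theta_i(z))$. This is a constant multiple of $P(z,0)$, so $\mathcal L\sqrt m=0$. We define
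\[
x_1=\int_0^zm(s)\,ds,\qquad A_J(x_1)=m(z)^2 .
\]
The map $f\mapsto\sqrt m\,f(x_1(z))$ is unitary and takes $\Lambda_J^2=-\p_{x_1}A_J\p_{x_1}$ to $\mathcal L$.

By (\ref{delta}), $\sum(1+2^i)\delta_i\le C\eta$. From (\ref{dub}) and (\ref{Fi}) we then get $|\theta_i'|+|\theta_i''|\le C2^i$. It follows that $|A_J-1|+|A_J'|\le C\eta$. Each term of the series for $(\log m)'$ is Lipschitz uniformly in $J$, and the tails of this series are uniformly small. Hence the functions $A_J'$ are equicontinuous. Since $m\simeq1$, the operators $\Lambda_J$ and $\sqrt{\mathcal L}$ satisfy the same $L^a\to L^b$ estimates.

\subsection*{Step 3. The quasimomentum}
We recall the standard quasimomentum; see \cite{MO}. There are points $d_i\in(E_i^-,E_i^+)$ such that $\prod(E-d_i)/\sqrt{Q(E)}$ has integral zero over every gap. For $\operatorname{Im}\zeta\ge0$, let
\[
k(\zeta)=\int_0^{\zeta^2}\frac{\prod(E-d_i)}{2\sqrt{Q(E)}}\,dE .
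\]
Then $k=\zeta+O(1/\zeta)$ at infinity. As a function of $E=\zeta^2$, $v=\operatorname{Im}k$ is positive and harmonic in $\Omega$ and vanishes on $\Sigma$. For $\zeta>0$ with $\zeta^2$ in the interior of $\Sigma$, we have
\begin{equation}
\label{kprime}
k'(\zeta)=\prod F_i(\zeta^2,d_i)=1+\frac1\pi\int_\R\frac{v(s)\,ds}{(s-\zeta)^2}.
\end{equation}
Let $\zeta_i^\pm=(E_i^\pm)^{1/2}$. We compare $v$ with $|\operatorname{Im}\sqrt{(\zeta-\zeta_i^-)(\zeta-\zeta_i^+)}|$ by the maximum principle and obtain
\begin{equation}
\label{vlow}
v(s)\ge\sqrt{(s-\zeta_i^-)(\zeta_i^+-s)},\qquad \zeta_i^-\le s\le\zeta_i^+ .
\end{equation}

Fix a band $B=(\zeta_j^+,\zeta_{j+1}^-)$ with $|j|<J$. We rescale $z$, $t$ and $\zeta$ so that $2^j$ becomes $1$. Write $\delta=\delta_j\simeq\delta_{j+1}$ and
\[
r(\zeta)=\operatorname{dist}(\zeta,\p B),\qquad w(\zeta)=1+(\delta/r(\zeta))^{1/2}.
\]
From (\ref{Fi}), (\ref{kprime}) and (\ref{vlow}) we get, on $B$,
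\begin{equation}
\label{kbounds}
F(z,\zeta)\le Cw,\qquad k'\simeq w,\qquad k'''\ge c\delta^2,\qquad k'''\ge c\,\delta^{1/2}r^{-5/2}\ \hbox{ if } r\le\delta .
\end{equation}
Thus $k'$ is strictly convex and tends to infinity at both ends of $B$. Let $\zeta_*$ be its minimum point. Since $k'(\zeta_*)\le C$, we have $r(\zeta_*)\ge2c_0\delta$ for some fixed $c_0\in(0,1/2)$. Integrating $k'''$ from $\zeta_*$ gives
\begin{equation}
\label{ksecond}
|k''|\ge c\delta^2|\zeta-\zeta_*|\ \hbox{ on } B,\qquad |k''|\ge c\,\delta^{1/2}r^{-3/2}\ge cw^3\ \hbox{ if } r\le c_0\delta .
\end{equation}

\subsection*{Step 4. The phase}
We claim that, for almost all $(z,z')$, the total variation on $B$ satisfies
\begin{equation}
\label{var}
\operatorname{Var}_B\big(\Theta-(z-z')k\big)\le C .
\end{equation}
The proof uses Green's functions, following an idea from \cite{SY}.

We may assume that $e_i(z)$ and $e_i(z')$ are distinct interior points of the $i$-th gap, for every $i$. At $z=z'$ we have $\psi_\pm=1$ and $\p_z\psi_\pm=(P_z/2\pm i\sqrt Q)/P$. Hence $\psi_\pm(z,\cdot)$ are holomorphic in $\Omega$ away from the points $e_i(z')$, and continuous up to each side of $\Sigma$. Their product is $P(z,E)/P(z',E)$.

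It follows that $e^{2i\Theta}=\psi_+/\psi_-$ has a simple zero or a simple pole at each $e_i(z)$. Exchanging $z$ and $z'$ gives the same conclusion at each $e_i(z')$. There are no other zeros or poles, and $|e^{2i\Theta}|=1$ on $\Sigma$. Also $\Theta-(z-z')k\to0$ at infinity. By the maximum principle,
\[
\operatorname{Im}\big(\Theta-(z-z')k\big)=\frac12\sum\big(\pm\mathcal G(E,e_i(z))\pm\mathcal G(E,e_i(z'))\big),
\]
where $\mathcal G$ is the Green function of $\Omega$.

By the Cauchy--Riemann equations, the variation in (\ref{var}) is therefore at most $C\sum\omega_i$. Here $\omega_i$ is the largest harmonic measure in $\Omega$ of the band $[E_j^+,E_{j+1}^-]$, seen from a point of the $i$-th gap. Clearly $\omega_j,\omega_{j+1}\le1$.

For the other $i$, the disc $|E-4^i|<4^i/2$ does not meet this band. On the part of the disc that lies in $\Omega$, the function
\[
\varphi(E)=\big(\delta_i^2-(4^{-i}E-1)^2\big)^{1/2}
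\]
is holomorphic with positive real part. Moreover, $|\varphi|\le\delta_i$ on the gap and $|\varphi|\ge1/3$ on the circle. Let $U$ be the harmonic measure of $\{is:|s|\ge1/3\}$ in the right half-plane. Then $2U(\varphi)\ge1$ on the circle and $U(\varphi)\le C\delta_i$ on the gap. Hence $\omega_i\le C\delta_i$, and (\ref{var}) follows.

\subsection*{Step 5. Oscillatory integrals}
Let $\|b\|_{C^1}\le1$. For an interval $I\subset B$, let $K_I(z,z')$ be the kernel (\ref{stone}) with $\Phi=e^{it\zeta}b(\zeta){\bf 1}_I(\zeta)$. By (\ref{stone}), (\ref{kbounds}) and the spectral theorem,
\begin{equation}
\label{trivial}
|K_I|+\|K_I(\cdot,z')\|_2^2\le C\int_Iw\,d\zeta .
\end{equation}
In particular, $\|K_B(\cdot,z')\|_4\le C$. Now let $|t|\ge2$. We split $B$ into intervals of three types:
\begin{itemize}
\item[(a)] dyadic intervals in $\{r\le c_0\delta\}$, on which $w\simeq W$ for some $W\in\{1,2,4,\dots\}$ and $\int_Iw\le C/W$;
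\item[(b)] intervals in $\{r>c_0\delta\}$ on which $|\zeta-\zeta_*|\simeq h$, with $h\ge1/|t|$ dyadic;
\item[(c)] one interval in $\{r>c_0\delta\}$ of length $O(1/|t|)$.
\end{itemize}
There are $O(1)$ intervals for each $W$ or $h$. On intervals of type (b) we have $w\simeq1$ and set $W=1$.

For types (a) and (b), the kernel $K_I$ is a sum of two integrals
\[
\int_Ie^{i(t\zeta\pm(z-z')k(\zeta))}a_\pm(\zeta)\,d\zeta,\qquad \sup_I|a_\pm|+\operatorname{Var}_Ia_\pm\le CW .
\]
Indeed, (\ref{Fi}) shows that $\operatorname{Var}_I\log F(z,\cdot)\le C$, and the rest of the amplitude is controlled by (\ref{var}).

If $|z-z'|W\le c|t|$ with $c$ small, the derivative of the phase is monotone and has size at least $|t|/2$. Then $|K_I|\le CW/|t|$. We also have $|K_I|\le C/W$ by (\ref{trivial}), so $|K_I|\le C|t|^{-1/2}$. If $|z-z'|W>c|t|$, we use van der Corput's lemma and (\ref{ksecond}). In both cases,
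\begin{equation}
\label{sup}
|K_I|\le C\min\{|t|^{-1/2},W^{-1}\}\ \hbox{ for (a)},\qquad |K_I|\le C(\delta^2h|t|)^{-1/2}\ \hbox{ for (b)}.
\end{equation}

We combine (\ref{trivial}) and (\ref{sup}) through $\|K_I\|_4^4\le\|K_I\|_\infty^2\|K_I\|_2^2$. For the three types, $\|K_I(\cdot,z')\|_4$ is at most
\[
C(W|t|)^{-1/4},\qquad C(\delta^2|t|)^{-1/4},\qquad C|t|^{-3/4},
\]
respectively. There are $O(\log|t|)$ intervals of type (b), so
\[
\|K_B(\cdot,z')\|_4\le C\jb{\delta^2t}^{-1/4}\log\jb{t}.
\]
The support of $b(\cdot/\mu)$ meets a bounded number of bands. Undoing the scaling, we obtain $(i)$ for $\Lambda_J$ whenever $J\ge|j|+4$. If $b$ vanishes in a fixed neighborhood of $\zeta_*$, then (\ref{sup}) also gives $|K_B|\le C\jb{t}^{-1/2}\log\jb{t}$, where $C$ depends on $j$ and on this neighborhood.

\subsection*{Step 6. The limit}
Choose a sequence $J\to\infty$ along which $A_J\to A$ in $C^1_{loc}$ and, in each band, the point $\zeta_*$ converges. Let $Z$ be the set of these limits, in the original scale. We have $|A-1|+|A'|\le C\eta$, and $\Lambda_J^2\to\Lambda^2$ in the strong resolvent sense. Thus $\Phi(\Lambda_J)f\to\Phi(\Lambda)f$ in $L^2$ for every bounded continuous $\Phi$ and every $f\in L^1\cap L^2$. By Fatou's lemma, the estimates of Step 5 pass to the limit. This proves $(i)$ and $(ii)$. \qed

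\end{document}
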